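\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[The difference-integral representation]{A short proof of the
difference-integral representation of Koornwinder polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rains showed that every Koornwinder polynomial is obtained from the
constant $1$ by a sequence of difference and integral operators.  We give
a shorter proof.  We first derive Mimachi's Cauchy identity from the
residues of one rational function.  A Vandermonde determinant then shows
that the integral operator is the transpose, under this identity, of a
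difference operator whose action is already known.  We also prove
Macdonald's formulas for the principal specialization and the norm,
using no integral operator at all.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Koornwinder polynomials \cite{Koornwinder} extend the Askey--Wilson
polynomials to $n$ variables $z=(z_1,\dots,z_n)$.  They depend on $q$, $t$
and $\bt=(t_0,t_1,t_2,t_3)$, and their weight on the unit torus is
$\Delta(z;\bt)=\Delta_+(z;\bt)\Delta_+(z^{-1};\bt)$, where
\[
\Delta_+(z;\bt)=
\prod_{i}\frac{(z_i^2;q)}{(t_0z_i,t_1z_i,t_2z_i,t_3z_i;q)}
\prod_{i<j}\frac{(z_iz_j^{\pm1};q)}{(tz_iz_j^{\pm1};q)}.
\]
Here $(u;q)=\prod_{j\ge0}(1-q^ju)$, and several arguments or signs stand
for a product.  Call a Laurent polynomial \emph{$BC_n$-symmetric} if it is
unchanged by permuting and inverting the variables, and let $m_\lambda$ be
the orbit sum of $z^\lambda$.  For a partition $\lambda$ with at most $n$
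parts, $K^{(n)}_\lambda(z;\bt)$ is determined by two conditions:
\begin{enumerate}
\item it is $m_\lambda$ plus a combination of the $m_\mu$ with
$\mu<\lambda$ in dominance order;
\item it is orthogonal to each of those $m_\mu$ for the weight $\Delta$.
\end{enumerate}

Macdonald conjectured product formulas for the principal specialization
and the norm of these polynomials.  The formulas were established by van
Diejen \cite{vanDiejen} and Sahi \cite{Sahi}, the latter using double
affine Hecke algebras.  Rains gave another proof \cite{bcpoly}, based on
Okounkov's interpolation polynomials \cite{Okounkov}.  In \cite{Rains}, a
degeneration of his elliptic theory \cite{xforms}, he then built
$K^{(n)}_\lambda$ from the constant $1$ with two operators: a difference
operator $D^+$ that adds a column to $\lambda$, and an integral operator
$I^+$ that adds a variable.  Macdonald's formulas and a Cauchy identity of
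Mimachi \cite{Mimachi} came out as consequences.  We reprove all of these
statements, for general parameters, as Theorems \ref{thm:main},
\ref{thm:macdonald} and \ref{thm:cauchy}.

The hard part of \cite{Rains} is the action of $I^+$.  The proof there
starts from Gustafson's multivariate beta integral \cite{Gustafson} and
extends it by an induction with residues of multiple integrals.  It then
introduces an integral operator that removes a variable, proves that both
integral operators are triangular, and proves that they are adjoint.

We need none of these steps.  The Cauchy identity has a quick direct
proof, so we put it first.  The integral of the Cauchy kernel is a single
minor of a Vandermonde determinant, because all the other terms vanish
after one integration.  The action of $I^+$ then follows by comparing
coefficients, and Gustafson's integral appears as a by-product.  For
Macdonald's formulas we can even dispense with $I^+$.  The difference
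operators determine them up to a function of $t_0t_1t_2t_3$, and at
$t_0t_1=1$ one variable can be removed by substitution.

Two results are quoted without proof.  One is Koornwinder's original
difference equation (Theorem \ref{thm:koorn}).  The other is the classical
constant term \eqref{eq:ct}, which serves only to fix a scalar depending
on $n$ and $q$.

Several ingredients come from earlier work.  Theorem \ref{thm:diff} and
the contour shift proving it are from \cite[\S2]{Rains}.  So are, from
\cite[\S3]{Rains}, the statement of Theorem \ref{thm:heine} and its
special case \eqref{eq:transpose}, which is used there to obtain
triangularity.  The Cauchy identity is derived from a kernel identity for
Koornwinder's operator in \cite{Mimachi}, and Komori, Noumi and Shiraishi
\cite{KNS} prove such identities by partial fractions; our proof is a
compressed form of that method.  Kernel identities are used to construct
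integral transforms of elliptic eigenfunctions in \cite{AtaiNoumi}.  The
determinantal structure of integrals of Gustafson's type, and the
vanishing of certain univariate integrals, are exploited by Rains and
Spiridonov \cite{RainsSpiridonov} to obtain recurrences.  Enlarging a
Vandermonde determinant is the classical device behind Heine's formula for
orthogonal polynomials.  Finally, Lemma \ref{lem:restrict} is closely
related to the symmetries of the lifted Koornwinder polynomials of
\cite{bcpoly}, and a degenerate parameter value is used in
\cite[\S2]{Rains} to find the total mass of $\Delta$.  What we contribute
is the proof of Theorem \ref{thm:heine}, and the routes by which these
ingredients give Theorems \ref{thm:main} and \ref{thm:macdonald}.

\subsection*{Notation}
We write
\[
T=t_0t_1t_2t_3,\qquad X(u)=u+u^{-1},\qquad
\alpha_\lambda(u)=\prod_{i=1}^n(1-q^{\lambda_i}t^{n-i}u),
\]
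and $(u;q)_m=\prod_{0\le j<m}(1-q^ju)$, so that $\alpha_0(u)=(u;t)_n$.
The operator $R(u)$ substitutes $1/u$ for $u$.  A tilde on an operator or
a polynomial means that $q$ and $t$ are exchanged.  We drop the
superscript $(n)$ when it is clear.

For $\lambda,\mu\in\mathbb Z^n$, the relation $\mu\le\lambda$ means
$\mu_1+\dots+\mu_i\le\lambda_1+\dots+\lambda_i$ for all $i$.  The
conjugate of a partition $\lambda$ is $\lambda'$.  For
$\lambda\subset m^n$, the partition $n^m-\lambda'$ has parts
$n-\lambda'_{m+1-j}$, $1\le j\le m$.

Integrals are over the unit torus with its Haar probability measure,
unless we say otherwise.  We put
\[
\la f\ra'_\bt=\int f\,\Delta(z;\bt),\qquad
\la f\ra_\bt=\la f\ra'_\bt/\la1\ra'_\bt.
\]
In arguments with this weight we assume $0<q,t<1$ and
$-\sqrt q<t_r<\sqrt q$.  The form $\la fg\ra'_\bt$ is then positive
definite on real $BC_n$-symmetric polynomials.

\section{Difference operators}

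We begin by recalling Koornwinder's operator,
\begin{gather*}
Lf=\sum_{i=1}^n(1+R(z_i))\,\Phi_i(z)\bigl(f(\dots qz_i\dots)-f(z)\bigr),\\
\Phi_i(z)=\frac{\prod_{r=0}^3(1-t_rz_i)}{(1-z_i^2)(1-qz_i^2)}
\prod_{j\ne i}\frac{(1-tz_iz_j)(1-tz_i/z_j)}{(1-z_iz_j)(1-z_i/z_j)}.
\end{gather*}

\begin{thm}[\cite{Koornwinder}]\label{thm:koorn}
The operator $L$ preserves $BC_n$-symmetric polynomials and is triangular
on the $m_\lambda$.  Moreover $LK_\lambda=E_\lambda K_\lambda$, where
\[
E_\lambda=\sum_{i=1}^n
\bigl(t^{i-1}(q^{-\lambda_i}-1)+q^{-1}Tt^{2n-i-1}(q^{\lambda_i}-1)\bigr).
\]
\end{thm}

The $E_\lambda$ are distinct as functions of $q$, $t$, $T$, so
$K_\lambda=\prod_{\mu<\lambda}\frac{L-E_\mu}{E_\lambda-E_\mu}\,m_\lambda$.
Hence the coefficients of $K_\lambda$ lie in the ring
$\mathbb Q(q,t,T)[t_0,t_1,t_2,t_3]$.  The same is true of
$\la m_\lambda\ra_\bt$, since $\la f\ra_\bt$ is the coefficient of $K_0=1$
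in the expansion of $f$.  Our results on the $K_\lambda$ are therefore
identities of rational functions.  They may be proved either for
indeterminate parameters or in the real range above, and they hold
wherever both sides are defined.

\begin{defn}
Let $S\subset\{0,1,2,3\}$ have $2+2\eps$ elements, where
$\eps\in\{-1,0,1\}$, and let $\bar S$ be its complement.  Put
$t_S=\prod_{r\in S}t_r$.  Let $\bt^S$ have entries $q^{1/2}t_r$ for
$r\in S$ and $q^{-1/2}t_r$ for $r\notin S$.  Define
\begin{gather*}
D_S(\bt)f=\prod_{i=1}^n(1+R(z_i))\;c_S(z)f(q^{1/2}z),\\
c_S(z)=\prod_i\frac{\prod_{r\in S}(1-t_rz_i)}{z_i^\eps(1-z_i^2)}
\prod_{i<j}\frac{1-tz_iz_j}{1-z_iz_j}.
\end{gather*}
We write $D^-=D_\emptyset$, which does not involve $\bt$, and
$D^+(\bt)=D_{\{0,1,2,3\}}(\bt)$.
\end{defn}

\begin{thm}[\cite{Rains}]\label{thm:diff}
For $BC_n$-symmetric polynomials $f$ and $g$,
\begin{equation}\label{eq:adjoint}
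\la f\,D_S(\bt)g\ra'_\bt
=q^{n\eps/2}\la g\,D_{\bar S}(\bt^S)f\ra'_{\bt^S}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:diff}
D_S(\bt)K_\lambda(z;\bt^S)
=q^{-|\lambda|/2}\alpha_\lambda(t_S)\,K_{\lambda+\eps^n}(z;\bt),
\end{equation}
where $\eps^n=(\eps,\dots,\eps)$.  If $\eps=-1$ and $\lambda_n=0$, then
$\alpha_\lambda(t_S)=0$ and the right side is read as $0$.
\end{thm}

\begin{proof}
Let $\delta=\prod_i(z_i-z_i^{-1})\prod_{i<j}(X(z_i)-X(z_j))$ be the Weyl
denominator.  Then $\delta D_Sf$ is a Laurent polynomial, alternating
under permutations and inversions.  So $D_Sf$ is a $BC_n$-symmetric
polynomial.

Expand in powers of $z_2/z_1,\dots,z_n/z_{n-1},1/z_n$.  Note that
$\mu\le\lambda$ exactly when $z^{\mu-\lambda}$ is a monomial in these
quantities.  Each of the $2^n$ terms of $D_Sm_\lambda$ is
$z^{\lambda+\eps^n}$ times a power series.  In the constant term of that
series, the index $i$ contributes $q^{-\lambda_i/2}$ if $z_i$ is inverted
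and $-t_St^{n-i}q^{\lambda_i/2}$ if it is not.  Hence
\begin{equation}\label{eq:triangular}
D_Sm_\lambda=q^{-|\lambda|/2}\alpha_\lambda(t_S)\,m_{\lambda+\eps^n}
+\sum_{\nu<\lambda+\eps^n}b_\nu m_\nu
\end{equation}
for some coefficients $b_\nu$.

Next, $c_S(z)\Delta_+(z;\bt)=\prod_iz_i^{-\eps}\,\Delta_+(q^{1/2}z;\bt^S)$.
By symmetry, the left side of \eqref{eq:adjoint} is therefore
\[
2^n\int\prod_iz_i^{-\eps}\,f(z)\,g(q^{1/2}z)\,
\Delta_+(q^{1/2}z;\bt^S)\,\Delta_+(z^{-1};\bt).
\]
The integrand has no poles with
$1\le|z_1|=\dots=|z_n|\le q^{-1/2}$.  Move to the torus of radius
$q^{-1/2}$ and substitute $z_i\mapsto q^{-1/2}/z_i$.  The result is
$q^{n\eps/2}$ times the same integral with $f,g,\bt,S$ replaced by
$g,f,\bt^S,\bar S$.  This proves \eqref{eq:adjoint}.

By \eqref{eq:triangular}, the difference of the two sides of
\eqref{eq:diff} lies in the span of the $m_\nu$ with
$\nu<\lambda+\eps^n$.  For such $\nu$, the polynomial $D_{\bar S}m_\nu$
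involves only $m_\mu$ with $\mu<\lambda$.  So by \eqref{eq:adjoint} the
difference is also orthogonal to that span, and it must vanish.
\end{proof}

Our other tool is the Cauchy kernel in $z=(z_1,\dots,z_n)$ and
$y=(y_1,\dots,y_m)$,
\[
\Psi_{n,m}(z,y)=\prod_{i=1}^n\prod_{j=1}^m\bigl(X(y_j)-X(z_i)\bigr).
\]

\begin{thm}[\cite{Mimachi}]\label{thm:cauchy}
For all $m,n\ge0$,
\begin{equation}\label{eq:cauchy}
\Psi_{n,m}(z,y)=\sum_{\lambda\subset m^n}(-1)^{|\lambda|}
K^{(n)}_\lambda(z;\bt)\,\tilde K^{(m)}_{n^m-\lambda'}(y;\bt).
\end{equation}
\end{thm}

\begin{proof}
Put
\[
F(u)=\prod_{i=1}^n\frac{X(tu)-X(z_i)}{X(u)-X(z_i)},\qquad
G(u)=\prod_{j=1}^m\frac{X(qu)-X(y_j)}{X(u)-X(y_j)},
\]
and consider the rational differential
\[
\frac{F(u)-1}{1-tu^2}\cdot\frac{G(u)-1}{1-qu^2}\cdot
\prod_{r=0}^3(1-t_ru)\,\frac{du}{u}.
\]
Since $F=1$ when $tu^2=1$ and $G=1$ when $qu^2=1$, its only poles are
$z_i^{\pm1}$, $y_j^{\pm1}$, $0$ and $\infty$.  Using
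\begin{equation}\label{eq:factor}
X(u)-X(v)=u^{-1}(1-uv)(1-u/v),
\end{equation}
we find that the residue at $z_i$ is
$-t^{-n}(1-t)\Phi_i(z)(G(z_i)-1)$.  Also
$G(z_i)=\Psi(\dots qz_i\dots)/\Psi$.  So the residues at the $z_i^{\pm1}$
add up to $-t^{-n}(1-t)L_z\Psi/\Psi$, and similarly for the $y_j^{\pm1}$.
The residue theorem gives
\[
t^{-n}(1-t)L_z\Psi+q^{-m}(1-q)\tilde L_y\Psi
=(1-t^n)(1-q^m)\Bigl(t^{-n}q^{-m}-\frac{T}{qt}\Bigr)\Psi.
\]

Now write $\Psi=\sum b_{\lambda\mu}K_\lambda(z)\tilde K_\mu(y)$, summed
over $\lambda\subset m^n$ and $\mu\subset n^m$.  If
$b_{\lambda\mu}\ne0$, the last equation gives a relation between
$E_\lambda$ and $\tilde E_\mu$.  The part of it that is free of $T$,
divided by $(1-q)(1-t)$, reads
\[
\sum_{i=1}^n\sum_{j=1}^{\lambda_i}t^{i-1-n}q^{-j}
+\sum_{j=1}^m\sum_{i=1}^{\mu_j}t^{-i}q^{j-1-m}
=\sum_{i=1}^n\sum_{j=1}^mt^{-i}q^{-j}.
\]
Setting $t=1$ and comparing coefficients of $q^{-j}$ gives
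$\lambda'_j+\mu_{m+1-j}=n$.  Thus
$\Psi=\sum_\nu b_\nu K_\nu(z)\tilde K_{n^m-\nu'}(y)$.

To find $b_\lambda$, order monomials lexicographically, with
$z_1>\dots>z_n$, $y_1>\dots>y_m$, and $z_i>y_j$ exactly when
$j>m-\lambda_i$.  The product $\Psi$ has leading term
$(-1)^{|\lambda|}z^\lambda y^{n^m-\lambda'}$.  The products
$K_\nu\tilde K_{n^m-\nu'}$ have the distinct leading terms
$z^\nu y^{n^m-\nu'}$.  Hence $b_\lambda=(-1)^{|\lambda|}$.
\end{proof}

\section{Integral operators}

Let $0<|q|<1$, let $a_0,\dots,a_{2n+1}$ lie in the open unit disc, and let
$A$ be their product.  Put
\[
w(u)=\frac{(u^{\pm2};q)}{\prod_r(a_ru^{\pm1};q)},\qquad
\kappa(z)=\prod_{i}w(z_i)\prod_{i<j}(z_i^{\pm1}z_j^{\pm1};q).
\]

\begin{defn}
For a $BC_n$-symmetric polynomial $f$, set
\[
(I^{*(n)}f)(a_0,\dots,a_{2n+1})=
\frac{(q;q)^n}{2^nn!}\,\frac{\prod_{r<s}(a_ra_s;q)}{(A;q)}\int f\kappa.
\]
For other values of the $a_r$ this is continued meromorphically, which is
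the effect of the deformed contours in \cite{Rains}.  Then set
\[
(I^{+(n)}f)(x_1,\dots,x_{n+1})=
(I^{*(n)}f)(t^{1/2}x_1^{\pm1},\dots,t^{1/2}x_{n+1}^{\pm1}).
\]
\end{defn}

\begin{thm}\label{thm:heine}
For every $m\ge0$,
\[
\int\Psi_{n,m}(z,y)\,\kappa(z)=\frac{\int\kappa}{(A;q)_m}
\prod_{j=1}^m(1+R(y_j))\prod_j\frac{\prod_r(1-a_ry_j)}{y_j^n(1-y_j^2)}
\prod_{i<j}\frac{1-qy_iy_j}{1-y_iy_j}.
\]
\end{thm}

\begin{proof}
Let $V(z)=\prod_{i<j}(X(z_j)-X(z_i))$, and write
$\kappa=V(z)\Theta(z)\prod_iw(z_i)$.  By \eqref{eq:factor}, the function
$\Theta$ is holomorphic on $(\mathbb C^*)^n$ and invariant under each
$R(z_i)$, and
\[
\Theta(\dots qz_i\dots)=(qz_i^2)^{1-n}\Theta(z).
\]
Define $p_l(u)=X(u)^l$ for $0\le l<n$, and for $k\ge0$ define
\[
p_{n+k}(u)=\frac1{1-q^kA}\,(1+R(u))\,
\frac{\prod_r(1-a_ru)}{u^n(1-u^2)}\,(qu+u^{-1})^k.
\]
The poles at $u=\pm1$ cancel.  Letting $u\to\infty$, we see that every
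$p_l$ is a monic polynomial of degree $l$ in $X(u)$.

We claim that, with all variables but $u=z_i$ fixed,
\begin{equation}\label{eq:vanish}
\int p_{n+k}(u)\,w(u)\,\Theta(\dots u\dots)=0\qquad(k\ge0).
\end{equation}
The two terms of $p_{n+k}$ contribute equally, so this integral is a
multiple of $\int\phi$, where
\[
\phi(u)=u^{-n}\,(qu^2,u^{-2};q)\,\Theta(\dots u\dots)\,
\frac{(qu+u^{-1})^k}{\prod_r(qa_ru,a_r/u;q)}.
\]
Under $u\mapsto1/qu$, the four factors are multiplied by $(qu^2)^n$,
$-(qu^2)^{-1}$, $(qu^2)^{1-n}$ and $1$.  Hence $\phi(1/qu)=-\phi(u)$, and
the means of $\phi$ over $|u|=1$ and $|u|=1/|q|$ are opposite.  They are
also equal, since $\phi$ has no poles between the two circles.  This
proves \eqref{eq:vanish}.

Now $V(z)V(y)\Psi_{n,m}(z,y)$ is the Vandermonde determinant in all $n+m$
variables.  So it equals $\det(p_l(u))$, with rows indexed by
$u=z_1,\dots,z_n,y_1,\dots,y_m$ and columns by $0\le l<n+m$.  Expand this
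determinant, multiply by $\Theta\prod_iw(z_i)$, and integrate.  By
\eqref{eq:vanish}, a term survives only if the $z$ rows are matched with
the first $n$ columns.  Those terms add up to $V(z)\det(p_{n+k}(y_j))$,
with $0\le k<m$ and $1\le j\le m$.  Therefore
\[
\int\Psi_{n,m}\,\kappa=\frac{\det(p_{n+k}(y_j))}{V(y)}\int\kappa.
\]
Finally, take the operators $1+R(y_j)$ and the factors independent of $k$
out of the rows, and the factors $(1-q^kA)^{-1}$ out of the columns.  What
remains is the Vandermonde determinant of the $qy_j+y_j^{-1}$, which is
$V(y)\prod_{i<j}(1-qy_iy_j)/(1-y_iy_j)$.  As $V(y)$ commutes with the
$R(y_j)$, the formula follows.
\end{proof}

To match the normalization of $I^*$ we use the constant term of
Macdonald's identity for the root system $C_n$ \cite{Mac72,Mac82}:
\begin{equation}\label{eq:ct}
\int\prod_i(z_i^{\pm2};q)\prod_{i<j}(z_i^{\pm1}z_j^{\pm1};q)
=\frac{2^nn!}{(q;q)^n}.
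\end{equation}

\begin{cor}[\cite{Gustafson}]\label{cor:mass}
We have $I^{*(n)}1=1$.
\end{cor}

\begin{proof}
Take $m=1$ and $y_1=a_0$ in Theorem \ref{thm:heine}.  By
\eqref{eq:factor}, this says that replacing $a_0$ by $qa_0$ multiplies
$\int\kappa$ by $\prod_{r\ge1}(1-a_0a_r)/(1-A)$.  So $I^*1$ is unchanged
by that replacement, and by continuity it is unchanged by setting
$a_0=0$.  The same holds for each $a_r$.  When all $a_r$ vanish, the claim
is \eqref{eq:ct}.
\end{proof}

\begin{cor}\label{cor:int}
If $\lambda\subset m^n$, then
\[
I^{+(n)}K^{(n)}_\lambda(z;t^{1/2}\bt)=
t^{|\lambda|/2}\prod_{i=1}^m
\frac{1-t^{n+1-\lambda'_i}q^{i-1}}{1-t^{n+1}q^{i-1}}\;
K^{(n+1)}_\lambda(x;\bt).
\]
\end{cor}

\begin{proof}
When the $a_r$ are the $t^{1/2}x_i^{\pm1}$, we have $A=t^{n+1}$ and
\[
\prod_r(1-a_ru)=(t^{1/2}u)^{n+1}\prod_{i=1}^{n+1}
\bigl(X(t^{1/2}u)-X(x_i)\bigr).
\]
So Theorem \ref{thm:heine} and Corollary \ref{cor:mass} give
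\begin{equation}\label{eq:transpose}
I^{+(n)}_z\,\Psi_{n,m}(z,y)=
\frac{t^{m(n+1)/2}}{(t^{n+1};q)_m}\,\tilde D^-_y\,\Psi_{n+1,m}(x,y).
\end{equation}
Expand the left kernel by \eqref{eq:cauchy} with parameters $t^{1/2}\bt$,
and the right kernel with parameters $\bt$.  For $\mu=(n+1)^m-\lambda'$,
formula \eqref{eq:diff} with $q$ and $t$ exchanged says that
\[
\tilde D^-\tilde K_\mu(y;\bt)=
t^{(|\lambda|-m(n+1))/2}\prod_{i=1}^m(1-t^{n+1-\lambda'_i}q^{i-1})\;
\tilde K_{n^m-\lambda'}(y;t^{1/2}\bt),
\]
which is $0$ if $\lambda$ has $n+1$ parts.  Now compare the coefficients
of $\tilde K_{n^m-\lambda'}(y;t^{1/2}\bt)$ on the two sides of
\eqref{eq:transpose}.
\end{proof}

\section{The difference-integral representation}

We can now prove the main theorem of \cite{Rains}.

\begin{thm}\label{thm:main}
For $n\ge0$ and partitions $\lambda$ with at most $n$ parts, define
$\hat K^{(n)}_\lambda(\bt)$ by the following recursion.
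\begin{enumerate}
\item $\hat K^{(0)}_0(\bt)=1$.
\item If $n>0$ and $\lambda_n=0$, then, with any $m\ge\lambda_1$,
\[
\hat K^{(n)}_\lambda(\bt)=t^{-|\lambda|/2}\prod_{i=1}^m
\frac{1-t^nq^{i-1}}{1-t^{n-\lambda'_i}q^{i-1}}\;
I^{+(n-1)}\hat K^{(n-1)}_\lambda(t^{1/2}\bt).
\]
\item If $n>0$ and $\lambda_n>0$, then
\[
\hat K^{(n)}_\lambda(\bt)=
\frac{q^{(|\lambda|-n)/2}}{\prod_{i=1}^n(1-q^{\lambda_i-1}t^{n-i}T)}\;
D^+(\bt)\hat K^{(n)}_{\lambda-1^n}(q^{1/2}\bt).
\]
\end{enumerate}
Then $\hat K^{(n)}_\lambda(\bt)$ is the Koornwinder polynomial
$K^{(n)}_\lambda(z;\bt)$.
\end{thm}

\begin{proof}
The Koornwinder polynomials satisfy (1) trivially, (2) by Corollary
\ref{cor:int}, and (3) by \eqref{eq:diff}.  Use induction on
$n+|\lambda|$.
\end{proof}

\section{Principal specialization and norm}

This section depends only on Section 2.  Put $\zeta_i=t^{n-i}t_0$ and
\[
k^{(n)}_\lambda(\bt)=K^{(n)}_\lambda(\zeta;\bt),\qquad
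h^{(n)}_\lambda(\bt)=\la K^{(n)}_\lambda(z;\bt)^2\ra_\bt.
\]
The following substitution takes the place of the integral operators.

\begin{lem}\label{lem:restrict}
Suppose that $t_0t_1=1$, the parameters being otherwise generic, and let
$\bt^*=(tt_0,tt_1,t_2,t_3)$.  If $\lambda_n=0$, then
\[
k^{(n)}_\lambda(\bt)=k^{(n-1)}_\lambda(\bt^*),\qquad
h^{(n)}_\lambda(\bt)=h^{(n-1)}_\lambda(\bt^*).
\]
\end{lem}

\begin{proof}
The specialization is allowed, because the denominators involve only $q$,
$t$ and $T$.  Let $\pi$ be the substitution $z_n=t_0$.  It annihilates the
two terms of $L$ with $i=n$, which contain the factors $1-t_1z_n$ and
$1-t_0/z_n$.  In $\Phi_i$ for $i<n$, the factor with $j=n$ becomes
\[
\frac{(1-tt_0z_i)(1-tt_1z_i)}{(1-t_0z_i)(1-t_1z_i)}.
\]
Hence $\pi L^{(n)}(\bt)=L^{(n-1)}(\bt^*)\pi$.

If $\nu_n=0$, then $E^{(n)}_\nu(\bt)=E^{(n-1)}_\nu(\bt^*)$, and these are
all the eigenvalues of $L^{(n-1)}(\bt^*)$.  So $\pi K^{(n)}_\nu(z;\bt)$ is
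$0$ if $\nu_n>0$, and is a multiple of $K^{(n-1)}_\nu(z;\bt^*)$ if
$\nu_n=0$.  The multiple is $1$, as no monomial $z^\mu$ of $K^{(n)}_\nu$
has $\sum|\mu_i|>|\nu|$.  This gives the first claim.  Taking
coefficients of $K_0$ also gives $\la f\ra_\bt=\la\pi f\ra_{\bt^*}$ for
every $f$, and $f=K_\lambda^2$ gives the second.
\end{proof}

We use the symbols of \cite{bcpoly,Rains}, written as products over cells:
\begin{gather*}
C^0_\lambda(u)=\prod_{(i,j)\in\lambda}(1-q^{j-1}t^{1-i}u),\qquad
C^-_\lambda(u)=\prod_{(i,j)\in\lambda}
(1-q^{\lambda_i-j}t^{\lambda'_j-i}u),\\
C^+_\lambda(u)=\prod_{(i,j)\in\lambda}
(1-q^{\lambda_i+j-1}t^{2-\lambda'_j-i}u).
\end{gather*}
Also $n(\lambda)=\sum(i-1)\lambda_i$ and
$2\lambda^2=(2\lambda_1,2\lambda_1,2\lambda_2,2\lambda_2,\dots)$.

\begin{thm}[\cite{vanDiejen,Sahi}]\label{thm:macdonald}
We have
\begin{align*}
k^{(n)}_\lambda(\bt)&=\frac{t^{n(\lambda)}}{(t^{n-1}t_0)^{|\lambda|}}\,
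\frac{C^0_\lambda(t^n)\prod_{r=1}^3C^0_\lambda(t^{n-1}t_0t_r)}
{C^-_\lambda(t)\,C^+_\lambda(t^{2n-2}T/q)},\\
h^{(n)}_\lambda(\bt)&=
\frac{C^0_\lambda(t^n,t^{n-2}T)\,C^-_\lambda(q)\,C^+_\lambda(t^{2n-3}T)
\prod_{0\le r<s\le3}C^0_\lambda(t^{n-1}t_rt_s)}
{C^-_\lambda(t)\,C^+_\lambda(t^{2n-2}T/q)\,C^0_{2\lambda^2}(t^{2n-2}T)}.
\end{align*}
\end{thm}

In \cite[Theorem 4.1]{Rains} the norm is given in the equivalent form
\[
k_\lambda^2/h_\lambda=\Delta_\lambda
(t^{2n-2}T/q\,|\,t^n,t^{n-1}t_0t_1,t^{n-1}t_0t_2,t^{n-1}t_0t_3;q,t).
\]

\begin{proof}
Write $k^0$ and $h^0$ for the right sides, and let $\rho$ be either of the
rational functions $k/k^0$ and $h/h^0$.  Put $\bt'=\bt^{\{0,1\}}$ and
$\lambda^+=\lambda+1^n$.  It is enough to show the following.
\begin{itemize}
\item[(a)] $\rho_\lambda(\bt')=\rho_\lambda(\bt)$.
\item[(b)] $\rho_{\lambda^+}(\bt)=\rho_\lambda(q^{1/2}\bt)$.
\item[(c)] $\rho^{(n)}_\lambda(\bt)=\rho^{(n-1)}_\lambda(\bt^*)$ when
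$\lambda_n=0$ and $t_0t_1=1$.
\end{itemize}
Indeed, $\rho$ is symmetric in $t_1,t_2,t_3$.  Two applications of (a)
therefore show that it is invariant under $(t_0,t_r)\mapsto(qt_0,t_r/q)$
for each $r\ge1$.  Being rational, it depends on $\bt$ only through $T$.
The condition $t_0t_1=1$ leaves $T$ free, so (b) and (c) give $\rho=1$ by
induction on $n+|\lambda|$.

\emph{The products.}
Suppose $\lambda_n=0$ and $t_0t_1=1$; then $k^0$ and $h^0$ are nonzero.
Passing from $(n,\bt)$ to $(n-1,\bt^*)$ exchanges $t^n$ with
$t^{n-1}t_0t_1$, and $t^{n-2}T$ with $t^{n-1}t_2t_3$.  It fixes the other
arguments and the prefactor.  So (c) follows from Lemma
\ref{lem:restrict}.

For general $\lambda$ and $\bt$, splitting off the cells of $\lambda^+$ in
the first column, or at the ends of the rows, gives
\begin{align*}
C^0_{\lambda^+}(t^{n-1}u)&=\alpha_0(u)C^0_\lambda(qt^{n-1}u)
=\alpha_\lambda(u)C^0_\lambda(t^{n-1}u),\\
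C^-_{\lambda^+}(u)&=\alpha_\lambda(u)C^-_\lambda(u),\\
C^+_{\lambda^+}(t^{2n-2}u)&=\alpha_\lambda(qu)C^+_\lambda(q^2t^{2n-2}u),\\
C^0_{2(\lambda^+)^2}(t^{2n-2}u)&=
\alpha_0(u/t,qu/t,t^{n-1}u,qt^{n-1}u)\,C^0_{2\lambda^2}(q^2t^{2n-2}u).
\end{align*}
Substituting these, we obtain
\begin{align}
\frac{k^0_\lambda(\bt')}{k^0_\lambda(\bt)}
&=\frac{\alpha_\lambda(t_0t_1)}{q^{|\lambda|/2}\alpha_0(t_0t_1)},&
\frac{k^0_{\lambda^+}(\bt)}{k^0_\lambda(q^{1/2}\bt)}
&=\frac{q^{|\lambda|/2}\prod_{r=1}^3\alpha_0(t_0t_r)}
{\zeta_1\cdots\zeta_n\,\alpha_\lambda(T)},\label{eq:k0}\\
\frac{h^0_\lambda(\bt')}{h^0_\lambda(\bt)}
&=\frac{\alpha_\lambda(t_0t_1)\,\alpha_0(t_2t_3/q)}
{\alpha_0(t_0t_1)\,\alpha_\lambda(t_2t_3/q)},&
\frac{h^0_{\lambda^+}(\bt)}{h^0_\lambda(q^{1/2}\bt)}
&=\frac{\alpha_\lambda(q)\prod_{r<s}\alpha_0(t_rt_s)}
{\alpha_\lambda(T)\,\alpha_0(t^{n-1}T,qt^{n-1}T)}.\label{eq:h0}
\end{align}
For (a) and (b) we must show that $k$ and $h$ obey the same recurrences.

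\emph{The principal specialization.}
Suppose $0\in S$, and evaluate \eqref{eq:diff} at $z=\zeta$.  Every term
in which some variable is inverted vanishes.  For if $i$ is the largest
inverted index, the term contains $1-t_0/\zeta_n$ when $i=n$, and
$1-t\zeta_{i+1}/\zeta_i$ when $i<n$.  Thus
\[
c_S(\zeta)\,k_\lambda(\bt^S)
=q^{-|\lambda|/2}\alpha_\lambda(t_S)\,k_{\lambda+\eps^n}(\bt).
\]
Taking $\lambda=0$ gives $c_{\{0,1\}}(\zeta)=\alpha_0(t_0t_1)$.  The
definition of $c_S$ then gives
$c_{\{0,1,2,3\}}(\zeta)=\prod_{r=1}^3\alpha_0(t_0t_r)/\zeta_1\cdots\zeta_n$.
So $k$ satisfies \eqref{eq:k0}, and $k=k^0$.

\emph{The norm.}
Let $M(\bt)=\la1\ra'_\bt$.  Put $f=K_{\lambda+\eps^n}(z;\bt)$ and
$g=K_\lambda(z;\bt^S)$ in \eqref{eq:adjoint}, and apply \eqref{eq:diff} to
both sides.  For $S=\{0,1\}$ and $S=\{0,1,2,3\}$ we get
\begin{align}
\alpha_\lambda(t_0t_1)\,h_\lambda(\bt)M(\bt)
&=\alpha_\lambda(t_2t_3/q)\,h_\lambda(\bt')M(\bt'),\label{eq:h1}\\
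\alpha_\lambda(T)\,h_{\lambda^+}(\bt)M(\bt)
&=\alpha_\lambda(q)\,h_\lambda(q^{1/2}\bt)M(q^{1/2}\bt).\label{eq:h2}
\end{align}
The case $\lambda=0$ of \eqref{eq:h1} gives
$M(\bt')/M(\bt)=\alpha_0(t_0t_1)/\alpha_0(t_2t_3/q)$.  Hence $h$ satisfies
the first recurrence in \eqref{eq:h0}.

Next, \eqref{eq:cauchy} with $m=1$ gives
$\la\Psi_{n,1}(z,y)\ra_\bt=\tilde K^{(1)}_n(y;\bt)$.  Set $y=t_0$, and use
\eqref{eq:factor} on the left and the formula for $k^{(1)}$ on the right.
This yields
\[
\frac{M(qt_0,t_1,t_2,t_3)}{M(\bt)}
=\frac{\prod_{r=1}^3\alpha_0(t_0t_r)}{\alpha_0(t^{n-1}T)}.
\]
We pass from $\bt'$ to $q^{1/2}\bt$ by multiplying the last two parameters
by $q$, one at a time.  As $M$ is symmetric, it follows that
\[
\frac{M(q^{1/2}\bt)}{M(\bt)}
=\frac{\prod_{r<s}\alpha_0(t_rt_s)}{\alpha_0(t^{n-1}T,qt^{n-1}T)}.
\]
With this value, \eqref{eq:h2} is the second recurrence in \eqref{eq:h0}.
So $h=h^0$.
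\end{proof}

\end{document}
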